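\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\zb}{\mathbf z}
\newcommand{\rb}{\mathbf r}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Nc}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ini}{in}

\title{From Cycle Rooted Spanning Forests to Fermi Curves:\\
Irreducibility for Periodic Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
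Li and Shipman proved that the Fermi curve of a self-adjoint operator with positive weights on a doubly periodic planar graph is irreducible at all but finitely many energies, provided the graph has two vertices per period. We prove this for every connected doubly periodic planar graph, all positive weights and all complex potentials. We also show that the Bloch variety is irreducible once flat bands are removed. Following an idea of de Tili\`ere, we use a vector in the kernel of the operator to expand its characteristic polynomial over cycle rooted spanning forests. This fixes the signs of the coefficients on every finite cover of the torus, and we prove that these signs alone force irreducibility. We give applications to embedded eigenvalues, quantum ergodicity, quantum graphs, and operators with variable weights on $\ZZ^d$.
\end{abstract}

\section{Introduction}

In \cite{GKT}, Gieseker, Kn\"orrer and Trubowitz studied the periodic Schr\"odinger operator on the square lattice through the algebraic geometry of its \emph{Fermi curves}. These curves make sense for any operator
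\begin{equation}\label{eq:H}
(Hu)(x)=U_x\,u(x)-\sum_{y\sim x}a_{x,y}\,u(y)
\end{equation}
with periodic weights $a$ and periodic potential $U$ on a $\ZZ^2$-periodic graph $G$. The determinant of $H-\lambda$ on functions with Floquet multipliers $\zb=(z,w)$ is the \emph{characteristic polynomial} $D(\zb,\lambda)$. Its zero set is the \emph{Bloch variety}, and its zero set at a fixed energy $\lambda$ is the Fermi curve. Whether these sets are irreducible is a basic question of the theory, see the surveys \cite{Kuc16,Kuc23}. Kuchment and Vainberg \cite{KV} showed that, when the Fermi curve is irreducible, an eigenfunction created inside a spectral band by a local defect has finite support. Shipman \cite{Shipman} showed that this conclusion fails for certain bilayer graphs, whose Fermi curves are reducible at every energy.

Most known results concern specific lattices or generic parameters. Liu \cite{Liu} treats $\ZZ^d$ with constant weights, under a coprimality assumption on the periods. The papers \cite{FLM1,FLM2,FLG} cover further families, under conditions on the extreme terms of $D$. Faust and Liu \cite{FL} study Bloch varieties for generic parameters. In the other direction, there are periodic graph operators for which $D$ is reducible for all potentials \cite{DLi}.

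The work closest to ours is that of Li and Shipman \cite{LS}, who identified planarity as a cause of irreducibility. They prove that the Fermi curve of a self-adjoint operator on a connected planar graph with positive weights is irreducible at all but finitely many energies, when there are \emph{two vertices per period}. To our knowledge, the question has remained open for general planar graphs. Our main result answers it. Precise definitions are given in Section~\ref{sec:def}.

\begin{thm}\label{thm:main}
Let $G$ be a connected, $\ZZ^2$-periodic planar graph, with positive periodic weights on its oriented edges and a complex periodic potential.
\begin{enumerate}
\item The Laurent polynomial $D(\cdot,\lambda)$ is irreducible for all but finitely many $\lambda\in\CC$.
\item We have $D(\zb,\lambda)=\phi(\lambda)D^0(\zb,\lambda)$, where $\phi$ is a monic polynomial and $D^0$ is irreducible in $\CC[z^{\pm1},w^{\pm1},\lambda]$.
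\item If the potential is real, then $D(\cdot,\lambda)$ is irreducible for every real $\lambda\le\lambda_0$, where $\lambda_0$ is the eigenvalue of $H$ that has a positive periodic eigenfunction.
\end{enumerate}
\end{thm}

The roots of $\phi$ are the \emph{flat bands}. The planar argument also gives information in higher dimension, this time at every energy.

\begin{thm}\label{thm:Zd}
Let $d\ge3$, and let $q_1,\dots,q_d$ be positive integers, no three of which have a common prime factor. Consider the operator \eqref{eq:H} on $\ZZ^d$, with positive weights and a complex potential, both invariant under $q_1\ZZ\oplus\dots\oplus q_d\ZZ$. Then $D(\cdot,\lambda)$ is irreducible for every $\lambda\in\CC$.
\end{thm}

Our starting point is de Tili\`ere's work on the critical Ising model \cite{dT}. There, a gauge transformation by a vector in the kernel of the Kasteleyn matrix turns its characteristic polynomial into a sum over \emph{cycle rooted spanning forests}. Since the cycles of such a forest are parallel on the torus, each monomial comes with a sign that depends only on its homology class. We apply the same two steps to $H-\lambda$, on all finite covers of the torus at once. Some comments are in order.

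\begin{itemize}
\item Theorem~\ref{thm:main} requires no genericity, no symmetry of the weights and no condition on the period. The number of exceptional energies is bounded explicitly in Section~\ref{sec:end}.
\item The hypotheses cannot be dropped. Joining two copies of $G$ by rungs of weight $1$ gives a non-planar graph with polynomial $D(\zb,\lambda-1)D(\zb,\lambda+1)$. Planar examples with weights that are not all positive and with reducible Fermi curves are given in \cite{LS}. Exceptional energies do occur, see Remark~\ref{rem:example}.
\item Kenyon, Okounkov and Sheffield \cite{KO,KOS} proved that spectral curves of planar bipartite dimer models are Harnack curves. Through Temperley's bijection \cite{KPW} this applies to planar Laplacians, see \cite{Kenyon}, and Point 3 can also be extracted from that theory. We do not use it. We prove instead an irreducibility criterion, Theorem~\ref{thm:criterion}, which involves only signs of coefficients and whose sign hypothesis passes to limits. Its first step, Lemma~\ref{lem:rho}, is modelled on the Perron--Frobenius argument of \cite{KO}.
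\item For $d=3$, Theorem~\ref{thm:Zd} extends the theorem of \cite{Liu} to variable weights. We do not settle the case of arbitrary periods in dimension $d\ge 3$.
\end{itemize}

\noindent\textbf{Outline of the paper}
\begin{description}
\item[\rm Section \ref{sec:def}:] Periodic operators, characteristic polynomials and cycles on the torus.
\item[\rm Section \ref{sec:tree}:] Matrix-tree theorem for $H-\lambda$, and the resulting rule of signs.
\item[\rm Section \ref{sec:adm}:] Polynomials obeying the rule of signs are irreducible.
\item[\rm Section \ref{sec:proof}:] Proof of Theorem~\ref{thm:main}.
\item[\rm Section \ref{sec:appl}:] Spectral consequences, and proof of Theorem~\ref{thm:Zd}.
\end{description}

\section{Periodic operators and characteristic polynomials}\label{sec:def}

This section fixes notation and records the only topological fact that we need.

\subsection{Characteristic polynomial}

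For $\zb=(z,w)\in(\CC^*)^2$ and $\gamma\in\ZZ^2$, write $\zb^\gamma=z^{\gamma_1}w^{\gamma_2}$. Points of $(\CC^*)^2$ are multiplied coordinatewise, and $\TT$ is the unit circle. The \emph{support} of a Laurent polynomial $P$ is the set of exponents of its non-zero terms. The convex hull $\Nc(P)$ of the support is the \emph{Newton polygon}; it satisfies $\Nc(PQ)=\Nc(P)+\Nc(Q)$. Irreducibility refers to the ring of Laurent polynomials with complex coefficients, whose units are the monomials. In particular, it excludes repeated factors.

Let $G$ be a connected simple graph, embedded in the plane without crossings and invariant under translations by $\ZZ^2$. We assume that $G_1=G/\ZZ^2$ is finite, and denote by $n$ its number of vertices. The graph $G_1$ is embedded in the torus, and may have loops and multiple edges. Let $H$ be given by \eqref{eq:H}, with $a$ and $U$ invariant under $\ZZ^2$. Weights are positive unless stated otherwise.

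Let $E_\zb$ be the $n$-dimensional space of functions on the vertices of $G$ such that $u(x+\gamma)=\zb^\gamma u(x)$ for all $\gamma\in\ZZ^2$, and let $H(\zb)$ be the restriction of $H$ to $E_\zb$. The characteristic polynomial is
\[
D(\zb,\lambda)=\det(H(\zb)-\lambda).
\]
Choose a lift $\tilde x$ of every vertex $x$ of $G_1$. An oriented edge $e$ from $x$ to $y$ lifts to an edge from $\tilde x$ to $\tilde y+\gamma(e)$, and the matrix of $H(\zb)$ has entries $U_x\delta_{x,y}-\sum_{e:x\to y}a_e\zb^{\gamma(e)}$.

\subsection{Cycles on the torus}

A \emph{cycle} $C$ of $G_1$ is a closed oriented path of positive length with no repeated vertex. Loops, and edges travelled back and forth, are cycles. The \emph{class} of $C$ is $[C]=\sum_{e\in C}\gamma(e)$, and $C$ is \emph{trivial} if $[C]=0$. A \emph{family} $\Cc$ is a possibly empty set of vertex-disjoint cycles. We denote by $|\Cc|$ its number of cycles, by $[\Cc]$ the sum of their classes, and by $a(\Cc)$ the product of the weights of their edges. Expanding the determinant over permutations gives
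\begin{equation}\label{eq:leibniz}
D(\zb,\lambda)=\sum_{\Cc}(-1)^{|\Cc|}a(\Cc)\,\zb^{[\Cc]}\prod_{x\notin\Cc}(U_x-\lambda).
\end{equation}
Let $\Sc$ be the set of classes of families. It contains the support of $D(\cdot,\lambda)$ for every $\lambda$. It is symmetric, and it generates $\ZZ^2$: since $G$ is connected, every $\gamma$ is the class of a closed path, which decomposes into cycles. The convex hull of $\Sc$ is therefore two-dimensional.

Set $\eps(\gamma)=1$ if $\gamma\in2\ZZ^2$, and $\eps(\gamma)=-1$ otherwise.

\begin{lem}\label{lem:parallel}
If a family $\Cc$ contains no trivial cycle, then $(-1)^{|\Cc|}=\eps([\Cc])$.
\end{lem}

\begin{proof}
The cycles of $\Cc$ are disjoint simple closed curves on the torus with non-zero homology. Their classes are thus all equal to $\pm\gamma$, for one primitive vector $\gamma$. Hence $[\Cc]=k\gamma$ with $k\equiv|\Cc|$ modulo $2$, and $k\gamma\in2\ZZ^2$ exactly when $k$ is even.
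\end{proof}

\subsection{Enlarging the period}

Let $\Lambda\subset\ZZ^2$ be a subgroup of finite index, and let $\Lambda^\perp$ be the finite group of those $\eta\in\TT^2$ with $\eta^\gamma=1$ for all $\gamma\in\Lambda$. For a Laurent polynomial $P$, set
\[
P_\Lambda(\zb)=\prod_{\eta\in\Lambda^\perp}P(\eta\zb).
\]
The support of $P_\Lambda$ is contained in $\Lambda$. The functions satisfying $u(x+\gamma)=\zb^\gamma u(x)$ for all $\gamma\in\Lambda$ form the direct sum of the spaces $E_{\eta\zb}$, $\eta\in\Lambda^\perp$. Consequently, if $P=D(\cdot,\lambda)$, then $P_\Lambda$ is the characteristic polynomial of $H$ for the period lattice $\Lambda$.

\section{Matrix-tree theorem for $H-\lambda$}\label{sec:tree}

In this section the potential and the energy are real. We follow the scheme of \cite[Section 4.2]{dT}: we first find a vector in the kernel, and then use it to expand the determinant over forests. For a positive vector, the gauge transformation is the classical Doob transform, which is also applied to spanning forests in \cite{Rey}.

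\subsection{A positive vector in the kernel}

Let $\rb\in(0,\infty)^2$ and $\kappa>\max_x U_x$. The matrix $\kappa-H(\rb)$ is non-negative and irreducible. By the Perron--Frobenius theorem, $H(\rb)$ has exactly one eigenvalue $\lambda(\rb)$ with a positive eigenvector, and $\kappa-\lambda(\rb)$ is the spectral radius of $\kappa-H(\rb)$. Set $\lambda_0=\lambda(1,1)$. When $H$ is self-adjoint, this is the bottom of its spectrum.

\begin{lem}\label{lem:kernel}
For every $\lambda\le\lambda_0$, there exist $\rb\in(0,\infty)^2$ and a positive $f\in E_\rb$ such that $Hf=\lambda f$.
\end{lem}

\begin{proof}
If $C$ is a non-trivial cycle of length $\ell$, the spectral radius of $\kappa-H(\rb)$ is at least $(a(C)\rb^{[C]})^{1/\ell}$. The continuous function $\lambda(\rb)$ is thus unbounded below, and takes every value $\lambda\le\lambda_0$.
\end{proof}

\subsection{Expansion over forests}

An \emph{oriented cycle rooted spanning forest} (OCRSF) of $G_1$ is a choice of one outgoing edge at each vertex which creates no trivial cycle. The cycles of an OCRSF $F$ form a family, denoted by $\Cc(F)$. After the gauge transformation, the next statement is Forman's theorem \cite{Forman}; we include the short proof.

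\begin{thm}\label{thm:tree}
Let the weights be non-negative. Suppose that $Hf=\lambda f$ for a positive $f\in E_\rb$, and set $c_{x,y}=a_{x,y}f(y)/f(x)$. Then $c$ is periodic, and
\begin{equation}\label{eq:tree}
D(\rb\zb,\lambda)=\sum_{F}\Bigl(\prod_{e\in F}c_e\Bigr)\prod_{C\in\Cc(F)}\bigl(1-\zb^{[C]}\bigr)
=\sum_{F}\Bigl(\prod_{e\in F}c_e\Bigr)\sum_{\Cc\subset\Cc(F)}\eps([\Cc])\,\zb^{[\Cc]},
\end{equation}
where $F$ ranges over the OCRSFs of $G_1$.
\end{thm}

\begin{proof}
Multiplication by $f$ maps $E_\zb$ onto $E_{\rb\zb}$. The equation $Hf=\lambda f$ reads $U_x-\lambda=\sum_{y\sim x}c_{x,y}$, so that
\[
\frac{((H-\lambda)(fg))(x)}{f(x)}=\sum_{y\sim x}c_{x,y}\,(g(x)-g(y)).
\]
Thus $D(\rb\zb,\lambda)$ is the determinant of a matrix whose row $x$ is $\sum_{e:x\to y}c_e(\delta_x-\zb^{\gamma(e)}\delta_y)$, the sum running over the edges leaving $x$. By linearity in each row, it is a sum over all choices $F$ of one outgoing edge per vertex. The cycles of such a choice are disjoint, so its contribution is $\prod_{e\in F}c_e\prod_C(1-\zb^{[C]})$. This vanishes if one of the cycles is trivial, which gives the first equality. The second follows from Lemma~\ref{lem:parallel}.
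\end{proof}

\subsection{The rule of signs}

\begin{defi}
A non-zero real Laurent polynomial $P$ is \emph{admissible} if, for every subgroup $\Lambda\subset\ZZ^2$ of finite index, the coefficient of $\zb^\gamma$ in $P_\Lambda$ is non-negative for $\gamma\in2\Lambda$, and non-positive for $\gamma\in\Lambda\setminus2\Lambda$.
\end{defi}

\begin{rem}\label{rem:stable}
Directly from the definition, admissibility is preserved by:
\begin{itemize}
\item replacing $P(\zb)$ by $\alpha P(\rb\zb)$, with $\alpha>0$ and $\rb\in(0,\infty)^2$;
\item changing the basis of $\ZZ^2$;
\item replacing $P$ by $P_\Lambda$, written in a basis of $\Lambda$;
\item taking a non-zero limit of polynomials supported in a fixed finite set.
\end{itemize}
In particular, if $P$ is admissible, so is $P_{N,m}(Z,W)=\prod_{z^N=Z,\,w^m=W}P(z,w)$ for all $N,m\ge1$.
\end{rem}

\begin{cor}\label{cor:signs}
Under the assumptions of Theorem~\ref{thm:tree}, the polynomial $D(\cdot,\lambda)$ is zero or admissible. If the weights are positive, its support is exactly $\Sc$.
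\end{cor}

\begin{proof}
Equation \eqref{eq:tree} gives the required signs for $\Lambda=\ZZ^2$. For general $\Lambda$, apply Theorem~\ref{thm:tree} with period lattice $\Lambda$ and the same vector $f$.

Assume that the weights are positive. There is no cancellation in the last sum of \eqref{eq:tree}, so it suffices to find one term for each $\gamma\in\Sc$. If $\gamma\neq0$, take a family of class $\gamma$ and discard its trivial cycles. Orienting every other vertex along a shortest path towards the remaining cycles gives an OCRSF which contributes to $\zb^\gamma$. Any OCRSF contributes to the constant term.
\end{proof}

\section{Irreducibility of admissible polynomials}\label{sec:adm}

Graphs play no role in this section, whose purpose is to prove the following criterion.

\begin{thm}\label{thm:criterion}
An admissible polynomial whose Newton polygon is two-dimensional is irreducible over $\CC$.
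\end{thm}

Throughout the section, $P$ is such a polynomial, and $X\subset(\CC^*)^2$ is its zero set. Write $\Log(z,w)=(\log|z|,\log|w|)$, and $T_p=\Log^{-1}(p)$ for $p\in\RR^2$. In Section~\ref{sec:roots} we compare the roots of $P(z,\cdot)$ for different values of $z$. We deduce that $X$ meets every torus $T_p$ in a finite set (Section~\ref{sec:finite}), and almost every torus in at most two points (Section~\ref{sec:two}). In Section~\ref{sec:criterion} we show that this leaves no room for a second factor.

\subsection{Moduli of the roots}\label{sec:roots}

Fix $z\in\CC^*$. If $P(z,\cdot)$ is not identically zero, write
\begin{equation}\label{eq:roots}
P(z,w)=\alpha\,w^{\beta}\prod_{j=1}^k\Bigl(1-\frac{w_j}{w}\Bigr),\qquad |w_1|\ge\dots\ge|w_k|>0,
\end{equation}
and set $\rho_{\beta-j}(z)=|\alpha w_1\cdots w_j|$ for $0\le j\le k$. In all other cases, set $\rho_b(z)=0$.

\begin{lem}\label{lem:rho}
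For all $z\in\CC^*$, we have $\rho_b(z)\le\rho_b(|z|)$ if $b$ is odd, and $\rho_b(z)\le\rho_b(-|z|)$ if $b$ is even.
\end{lem}

\begin{proof}
Let $\pi_{m,b}(z)$ be the coefficient of $W^b$ in $P_{1,m}(z,W)$. By \eqref{eq:roots},
\[
P_{1,m}(z,W)=\pm\alpha^mW^\beta\prod_{j=1}^k\Bigl(1-\frac{w_j^m}{W}\Bigr),
\qquad\text{so}\qquad
\pi_{m,\beta-j}(z)=\pm\sum_{|J|=j}\Bigl(\alpha\prod_{i\in J}w_i\Bigr)^m.
\]
For finitely many non-zero complex numbers $u_i$, we have $\limsup_m|\sum_iu_i^m|^{1/m}=\max_i|u_i|$, because the generating series $\sum_i(1-u_it)^{-1}$ has a pole at each $1/u_i$. Therefore, in all cases,
\[
\rho_b(z)=\limsup_{m\to\infty}|\pi_{m,b}(z)|^{1/m}.
\]
We now use the signs of $P_{1,m}$. If $b$ is odd, all coefficients of $\pi_{m,b}$ are non-positive, and so $|\pi_{m,b}(z)|\le|\pi_{m,b}(|z|)|$. If $b$ is even, all coefficients of $z\mapsto\pi_{m,b}(-z)$ are non-negative, and so $|\pi_{m,b}(z)|\le|\pi_{m,b}(-|z|)|$.
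\end{proof}

The \emph{extreme coefficients} of $P$ are the coefficients of the highest and lowest powers of $w$. They are Laurent polynomials in $z$. Roots in $w$ are always taken in $\CC^*$ and counted with multiplicity.

\begin{cor}\label{cor:interlace}
Let $r>0$ be such that the extreme coefficients vanish neither at $r$ nor at $-r$. For every $s>0$, the numbers of roots of modulus greater than $s$ of $P(r,\cdot)$ and of $P(-r,\cdot)$ differ by at most one.
\end{cor}

\begin{proof}
The integers $\beta$ and $k$ of \eqref{eq:roots} are the same at $r$ and at $-r$, and $|w_j|=\rho_{\beta-j}/\rho_{\beta-j+1}$. By Lemma~\ref{lem:rho}, we have $|w_j(r)|\ge|w_j(-r)|$ when $\beta-j$ is odd, and $|w_j(r)|\le|w_j(-r)|$ when $\beta-j$ is even. If the two counts differed by two or more, the same strict inequality would hold for two consecutive values of $j$.
\end{proof}

\subsection{Every torus contains finitely many zeros}\label{sec:finite}

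\begin{prop}\label{prop:finite}
For every $p\in\RR^2$, the set $X\cap T_p$ is finite.
\end{prop}

\begin{proof}
By Remark~\ref{rem:stable}, we may assume that $T_p=\TT^2$. The function $L=\log|P|$ is integrable on $\TT^2$. Call $\gamma\in\ZZ^2\setminus\{0\}$ \emph{full} if $\zb\mapsto\zb^\gamma$ maps $X\cap\TT^2$ onto $\TT$. We first prove the following statement about the Fourier coefficients of $L$:
\begin{equation}\label{eq:full}
\gamma\text{ is full}\quad\Longrightarrow\quad\widehat L(\gamma)=0.
\end{equation}
After a change of basis, $\gamma=(N,0)$ with $N\ge1$. The vector $(1,0)$ is then full for $P_{N,1}$, and the Fourier coefficient of $\log|P_{N,1}|$ at $(1,0)$ is $N\widehat L(N,0)$. We may thus assume that $\gamma=(1,0)$. Consider the Mahler measure
\[
M(z)=\exp\Bigl(\frac1{2\pi}\int_0^{2\pi}\log|P(z,e^{i\theta})|\,d\theta\Bigr),\qquad z\in\TT.
\]
It is continuous and not identically zero, and Jensen's formula gives $M(z)=\max_b\rho_b(z)$. Since $P(z,\cdot)$ vanishes somewhere on $\TT$, this maximum is attained at two consecutive values of $b$. Lemma~\ref{lem:rho} applied to the odd one gives $M(z)\le M(1)$, and applied to the even one gives $M(z)\le M(-1)$. So $M(1)=M(-1)=\max M$.

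The same argument applies to $P_{K,1}$ for every $K\ge1$, and yields
\[
\prod_{z^K=1}M(z)=\prod_{z^K=-1}M(z).
\]
Hence, if $M$ is maximal at all $K$-th roots of unity, it is maximal at all $2K$-th roots of unity. By induction and continuity, $M$ is constant. As $\widehat L(1,0)$ is the first Fourier coefficient of $\log M$, this proves \eqref{eq:full}.

Suppose now that $X\cap\TT^2$ is infinite. Being real algebraic, it contains the image of an analytic arc $A\subset\RR^2$ under $\theta\mapsto(e^{i\theta_1},e^{i\theta_2})$.

\emph{Case 1: $A$ is not contained in a line.} Then $\{\gamma\cdot\theta:\theta\in A\}$ is an interval whose length is at least a positive constant times $|\gamma|$, so all but finitely many $\gamma$ are full. By \eqref{eq:full}, $L$ agrees almost everywhere with a trigonometric polynomial. Thus $|P|$ is bounded away from zero on $\TT^2$, a contradiction.

\emph{Case 2: $A$ is contained in a line of direction $v$.} By analyticity, $P$ vanishes along the whole line, so every $\gamma$ with $\gamma\cdot v\ne0$ is full. By \eqref{eq:full}, $L$ is invariant under translations in the direction $v$. The same holds for $|P|^2=P(z,w)P(z^{-1},w^{-1})$, whose support is therefore contained in $v^\perp$. This is impossible, since its Newton polygon $\Nc(P)-\Nc(P)$ is two-dimensional.
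\end{proof}

\subsection{Almost every torus contains at most two zeros}\label{sec:two}

Call $p\in\RR^2$ \emph{regular} if the following two conditions hold:
\begin{itemize}
\item the extreme coefficients have no zero on the circle $|z|=e^{p_1}$;
\item every point of $X\cap T_p$ is a smooth point of the reduced curve $X$, at which $\Log|_X$ is a local diffeomorphism.
\end{itemize}
By Sard's theorem, almost every $p$ is regular. For regular $p$, let $\mu(p)$ be the number of points of $X\cap T_p$, each counted with the multiplicity in $P$ of the irreducible factor that vanishes there. We write $\overline Q$ for the polynomial whose coefficients are conjugate to those of $Q$.

\begin{prop}\label{prop:two}
For every regular $p$, we have $\mu(p)\le2$. If $P$ is a monomial times $Q\overline Q$ for some $Q$, then $\mu(p)=0$.
\end{prop}

\begin{proof}
Index the points of $X\cap T_p$ by $j$, and let $\theta_j$ be the arguments of their first coordinates. Since $\Log|_X$ is a local diffeomorphism at these points, $X$ is locally a graph $w=g_j(z)$, and the function
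\[
h_j(\theta)=\log|g_j(e^{p_1+i\theta})|
\]
has non-zero derivative at $\theta_j$. Choose disjoint neighbourhoods of the points, and $\kappa>0$, such that $|h_j(\theta)-p_2|\ge\kappa|\theta-\theta_j|$ in the $j$-th neighbourhood. By compactness, $\log|w|$ stays away from $p_2$ on the zeros of $P$ with $|z|=e^{p_1}$ that lie outside these neighbourhoods.

Let $L_N^\pm$ be the multiset of the numbers $\log|w|$, where $w$ ranges over the roots of
\[
P_{N,1}(\pm e^{Np_1},w)=\prod_{z^N=\pm e^{Np_1}}P(z,w).
\]
Apply Corollary~\ref{cor:interlace} to $P_{N,1}$. The numbers of elements of $L_N^+$ and of $L_N^-$ in a half-line $(s,\infty)$ differ by at most one. Their numbers of elements in the interval
\[
I_N=(p_2-\kappa/N,\ p_2+\kappa/N]
\]
therefore differ by at most two.

By Dirichlet's approximation theorem, there is a sequence $N\to\infty$ along which $e^{iN\theta_j}\to1$ for all $j$. Take $N$ large in this sequence. For each $j$, there is a $\theta$ with $e^{iN\theta}=1$ and $|\theta-\theta_j|=o(1/N)$, and then $h_j(\theta)\in I_N$. So $L_N^+$ has at least $\mu(p)$ elements in $I_N$. On the other hand, $e^{iN\theta}=-1$ implies $|\theta-\theta_j|\ge2/N$ for all $j$, so $L_N^-$ has no element in $I_N$. This proves that $\mu(p)\le2$.

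Suppose that $P$ is a monomial times $Q\overline Q$. The sets $\{z^N=\pm e^{Np_1}\}$ are stable under conjugation, so $Q$ and $\overline Q$ make the same contribution to $L_N^\pm$. The counts in half-lines are then even, and hence equal. The counts in $I_N$ are equal too, which gives $\mu(p)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

We use the following standard facts, see \cite{PR}. The \emph{amoeba} $\mathcal A(Q)$ of a non-zero Laurent polynomial $Q$ is the image of its zero set under $\Log$; it is closed. For $p\notin\mathcal A(Q)$, the \emph{order} $\nu(p)\in\ZZ^2$ is the pair of winding numbers of $Q$ along the two coordinate circles of $T_p$. The \emph{Ronkin function} $R(p)$, defined as the mean of $\log|Q|$ over $T_p$, is convex on $\RR^2$, and $\nabla R=\nu$ outside $\mathcal A(Q)$.

\begin{lem}\label{lem:overlap}
Let $Q$ be irreducible, with finitely many zeros on every torus $T_p$. Let $Y\subset(\CC^*)^2$ be an irreducible algebraic curve. Then the set of $\zb\in Y$ with $\Log\zb\notin\mathcal A(Q)$ is not dense in $Y$.
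\end{lem}

\begin{proof}
The polygon $\Nc(Q)$ is two-dimensional. Otherwise $Q$ would be a monomial times $\zb^\gamma-\alpha$, and would vanish on a whole circle of some torus.

Let $\Omega$ be the closure of $\RR^2\setminus\mathcal A(Q)$, and let $p\in\Omega$. The torus $T_p$ contains a circle $\{z=z_0\}$ and a circle $\{w=w_0\}$ free of zeros of $Q$. The winding numbers along these circles do not change under small dilations. All points outside $\mathcal A(Q)$ and close to $p$ thus have the same order. In other words, the order extends to a locally constant function on $\Omega$.

Suppose that the set in the statement is dense. Then $\Log Y\subset\Omega$. Since $Y$ is connected, the order takes a constant value $\nu$ on $\Log Y$. The convex function $R(p)-\nu\cdot p$ has zero gradient on a dense subset of $\Log Y$, so it equals its minimum on all of $\Log Y$.

Let $v$ be a vertex of $\Nc(Q)$. On a suitable torus, the term of $Q$ with exponent $v$ dominates the sum of the others, so $v$ is the order of some point. By convexity, $R(p)-v\cdot p$ is bounded below on $\RR^2$. It follows that $(v-\nu)\cdot p$ is bounded above on $\Log Y$. The regular function $\zb^{v-\nu}$ is thus bounded on the irreducible curve $Y$, hence constant. As the vectors $v-\nu$ span $\RR^2$, the set $Y$ is finite, which is absurd.
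\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $Q$ be an irreducible factor of $P$, with zero set $Y$. By Proposition~\ref{prop:finite}, $\Log|_Y$ has finite fibres. By the constant rank theorem, it is a local diffeomorphism on a dense open subset of $Y$. The set $Y'$ of points of $Y$ with regular image is therefore dense in $Y$.

Let $\zb\in Y'$ and $p=\Log\zb$. Since $P$ is real, $\bar\zb$ also belongs to $X\cap T_p$. Moreover $\bar\zb\ne\zb$. Indeed, conjugation preserves $X$ and $\Log$, so $\Log|_X$ is not injective near a real point. By Proposition~\ref{prop:two}, $X\cap T_p=\{\zb,\bar\zb\}$, and $Q$ has multiplicity one in $P$.

Both points are smooth on $X$, so the only irreducible factors of $P$ that have a zero on $T_p$ are $Q$ and $\overline Q$, up to units. If $P$ had another irreducible factor $Q_1$, then $\Log Y'$ would avoid $\mathcal A(Q_1)$. This contradicts Lemma~\ref{lem:overlap}, which applies to $Q_1$ by Proposition~\ref{prop:finite}.

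Up to a monomial, $P$ is thus equal to $Q$ or to $Q\overline Q$. Since $\mu(p)=2$, the second case is excluded by Proposition~\ref{prop:two}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first treat real potentials at low energy. We then let $\lambda$ tend to $-\infty$, where the potential disappears from the leading terms, and finally specialize $\lambda$.

\subsection{Energies below $\lambda_0$}\label{sec:low}

Let $U$ be real and $\lambda\le\lambda_0$. By Lemma~\ref{lem:kernel} and Corollary~\ref{cor:signs}, $D(\cdot,\lambda)$ is admissible and has support $\Sc$. By Theorem~\ref{thm:criterion}, it is irreducible. This proves Point 3.

\subsection{Generic energy}

Let now $U$ be complex, and set $t=-\lambda$. Let $\KK$ be the field of formal Puiseux series in $1/t$, which is algebraically closed and contains $\CC(\lambda)$. For a non-zero Laurent polynomial $Q=\sum_\gamma Q_\gamma\zb^\gamma$ over $\KK$ and $\xi\in\RR^2$, set
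\[
\tau_Q(\xi)=\max_\gamma\,(\deg_tQ_\gamma+\gamma\cdot\xi).
\]
An exponent attaining the maximum is \emph{dominant} at $\xi$. The \emph{initial form} $\ini_\xi Q$ is the sum, over dominant $\gamma$, of $\zb^\gamma$ times the leading coefficient of $Q_\gamma$. The function $\tau_Q$ is convex, and
\[
\tau_{Q_1Q_2}=\tau_{Q_1}+\tau_{Q_2},\qquad \ini_\xi(Q_1Q_2)=\ini_\xi Q_1\cdot\ini_\xi Q_2 .
\]
Testing irreducibility on such leading terms is a familiar device, see \cite{Liu,FLM1,FLG}. The new input here is that, on a planar graph, all two-dimensional initial forms are irreducible.

\begin{lem}\label{lem:initial}
Viewed over $\KK$, the polynomial $D$ has support $\Sc$. For every $\xi$, its initial form $\ini_\xi D$ is independent of $U$ and admissible.
\end{lem}

\begin{proof}
For $\gamma\in\Sc$, let $\ell(\gamma)$ be the least number of vertices covered by a family of class $\gamma$. A family attaining this minimum has no trivial cycle. By \eqref{eq:leibniz} and Lemma~\ref{lem:parallel}, the coefficient of $\zb^\gamma$ in $D$ has leading term
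\[
\eps(\gamma)\Bigl(\sum_\Cc a(\Cc)\Bigr)t^{\,n-\ell(\gamma)},
\]
where the sum is over the minimizing families. This term is non-zero and does not involve $U$. We may therefore take $U=0$. Then
\[
\ini_\xi D(\zb)=\lim_{t\to+\infty}t^{-\tau_D(\xi)}D\bigl((t^{\xi_1}z,t^{\xi_2}w),-t\bigr),
\]
which is admissible by Section~\ref{sec:low} and Remark~\ref{rem:stable}.
\end{proof}

\begin{prop}\label{prop:generic}
The polynomial $D$ is irreducible in $\KK[z^{\pm1},w^{\pm1}]$.
\end{prop}

\begin{proof}
The polygons $\Nc(\ini_\xi D)$ are the cells of a subdivision of $\Nc(D)$, obtained by projecting the upper faces of the convex hull of the points $(\gamma,n-\ell(\gamma))$. Each two-dimensional cell $\sigma$ corresponds to a unique $\xi_\sigma$. By Lemma~\ref{lem:initial} and Theorem~\ref{thm:criterion}, $\ini_{\xi_\sigma}D$ is irreducible.

Suppose that $D=Q_1Q_2$. For each $\sigma$, exactly one of $\ini_{\xi_\sigma}Q_1$ and $\ini_{\xi_\sigma}Q_2$ is a monomial. We show that the factor concerned, and the exponent of the monomial, do not depend on $\sigma$.

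Let $\sigma$ and $\sigma'$ share an edge. The endpoints of this edge are dominant for $D$ along the whole segment $[\xi_\sigma,\xi_{\sigma'}]$. So $\tau_D$ is affine on this segment, and the convex functions $\tau_{Q_1}$, $\tau_{Q_2}$ are affine on it too. Hence an exponent of $Q_i$ that is dominant at the midpoint is dominant at both ends. At the midpoint, $D$ has at least two dominant exponents, and so does one of the factors, say $Q_2$. The initial form of $Q_2$ is then a monomial at neither end. Thus $Q_1$ has a single dominant exponent at each end, and both coincide with its dominant exponent at the midpoint.

Any two of the two-dimensional cells are joined by a chain of adjacent ones. After relabelling, there is therefore an exponent $\gamma_0$ such that $\ini_{\xi_\sigma}Q_1$ is a multiple of $\zb^{\gamma_0}$ for every $\sigma$. Each $\sigma$ is then contained in $\gamma_0+\Nc(Q_2)$. This gives $\Nc(Q_1)+\Nc(Q_2)\subset\gamma_0+\Nc(Q_2)$, so $\Nc(Q_1)$ is a point and $Q_1$ is a unit.
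\end{proof}

\subsection{End of the proof}\label{sec:end}

We use Ruppert's effective form of a theorem of E.~Noether.

\begin{thm}[\cite{Ruppert}]\label{thm:ruppert}
For each $\delta\ge2$, there are finitely many homogeneous integer polynomials $\Phi_i$, of degree $\delta^2-1$ in the coefficients of a ternary form of degree $\delta$, with the following property. Over an algebraically closed field of characteristic zero, the $\Phi_i$ all vanish exactly when the form is zero or reducible.
\end{thm}

Multiply $D$ by a monomial in $z,w$ so that it becomes a polynomial divisible by neither $z$ nor $w$. Let $\delta$ be its total degree in $(z,w)$. This integer depends only on $\Sc$, and $\delta\ge2$ because $\Sc$ is symmetric. Homogenize in degree $\delta$. By Proposition~\ref{prop:generic}, the resulting form is irreducible over $\KK$. One of the $\Phi_i$, evaluated on its coefficients, is therefore a non-zero polynomial in $\lambda$, of degree at most $n(\delta^2-1)$.

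If $\lambda\in\CC$ is not a root of this polynomial, the specialized form is irreducible of degree $\delta\ge2$, and so $D(\cdot,\lambda)$ is irreducible. This proves Point 1, with \emph{at most $n(\delta^2-1)$ exceptional energies}.

Let $\phi$ be the monic greatest common divisor of the coefficients of $D$, viewed as a Laurent polynomial over $\CC[\lambda]$, and let $D^0=D/\phi$. By Proposition~\ref{prop:generic}, in any factorization of $D^0$ into two factors, one of them has the form $g(\lambda)\zb^\gamma$. By the choice of $\phi$, the polynomial $g$ is constant. This proves Point 2. \qed

\section{Applications}\label{sec:appl}

In Sections~\ref{sec:embedded} and~\ref{sec:QE}, the weights are symmetric and the potential is real, so that $H$ is self-adjoint on $\ell^2(G)$. The \emph{bands} are the ranges of the ordered eigenvalues of $H(\zb)$, $\zb\in\TT^2$. An energy is \emph{exceptional} if $D(\cdot,\lambda)$ is not irreducible.

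\subsection{Embedded eigenvalues}\label{sec:embedded}

The argument of Kuchment and Vainberg \cite{KV} now applies to every periodic planar graph.

\begin{cor}\label{cor:embedded}
Let $\lambda$ be an interior point of a band, and not one of the finitely many exceptional energies. If $u\in\ell^2(G)$ and $(H-\lambda)u$ has finite support, then $u$ has finite support.
\end{cor}

\begin{proof}
By Cramer's rule, each component of the Fourier transform of $u$ has the form $g/D(\cdot,\lambda)$, for a Laurent polynomial $g$. The zero set of $D(\cdot,\lambda)$ in $\TT^2$ contains a level set which disconnects $\TT^2$. It is thus infinite, and contains a smooth arc. Since $|D(\cdot,\lambda)|$ is at most a constant times the distance to this arc, square integrability forces $g$ to vanish on it. An irreducible polynomial having infinitely many zeros in common with $g$ divides $g$. The Fourier transform of $u$ is therefore a Laurent polynomial.
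\end{proof}

\begin{rem}\label{rem:example}
The exceptional energies cannot be removed. Subdivide every edge of $\ZZ^2$ at its midpoint, and add the edges from $(i,j+\frac12)$ to $(i+1,j+\frac12)$. The graph is planar. Give weight $2$ to the edges between $(i,j)$ and $(i+\frac12,j)$, weight $1$ to the others, and take $U=0$. Then
\[
D(\zb,0)=(2+z)(2+z^{-1})(z+z^{-1}).
\]
This polynomial changes sign on $\TT^2$, so $0$ is interior to a band. Set $u(i+\frac12,0)=(-\frac12)^i$ for $i\ge0$, and $u=0$ elsewhere. Then $u\in\ell^2(G)$ has infinite support, while $Hu$ is supported at the origin.
\end{rem}

\subsection{Quantum ergodicity}\label{sec:QE}

McKenzie and Sabri \cite{MS} proved quantum ergodicity for periodic graphs under an assumption on the overlaps of band functions, which Liu \cite{LiuQE} related to irreducibility of the Bloch variety. Combining their arguments with Theorem~\ref{thm:main} shows that, on a planar graph, flat bands are the only obstruction.

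\begin{cor}
Let $(\psi_j)$ be any orthonormal eigenbasis of $H$ on $G_N=G/N\ZZ^2$, with eigenvalues $\lambda_j$. Let $g$ be a function on $G_N$ with $|g|\le1$, and let $g_{\rm av}$ be its average under translations by $\ZZ^2$. Then
\[
\frac1{N^2}\sum_{j:\,\phi(\lambda_j)\neq0}\bigl|\langle\psi_j,(g-g_{\rm av})\psi_j\rangle\bigr|^2\le\frac{C}{N},
\]
where $C$ depends only on $G$.
\end{cor}

\begin{proof}
Let $\eta\in\TT^2$ with $\eta\ne(1,1)$. The polynomials $D^0(\zb,\lambda)$ and $D^0(\eta\zb,\lambda)$ are irreducible, and have the same constant leading coefficient in $\lambda$. They are distinct, since $\Sc$ generates $\ZZ^2$. Their resultant $R_\eta(\zb)$ with respect to $\lambda$ is thus non-zero, and its support is bounded in terms of $G$. So $R_\eta$ has at most $C'N$ zeros in $(N\ZZ^2)^\perp$, where $C'$ depends only on $G$.

The space $\ell^2(G_N)$ is the orthogonal sum of the $E_\zb$, $\zb\in(N\ZZ^2)^\perp$. Write accordingly $g-g_{\rm av}=\sum_{\eta\ne(1,1)}g_\eta$. Multiplication by $g_\eta$ maps $E_\zb$ to $E_{\eta\zb}$, with squared Hilbert--Schmidt norm $N^{-2}\|g_\eta\|^2$. Let $\Pi_\lambda$ be the spectral projections of $H$ on $G_N$. If $\phi(\lambda)\ne0$, then $\Pi_\lambda g_\eta\Pi_\lambda$ vanishes on $E_\zb$ unless $R_\eta(\zb)=0$. The sum over $j$ is therefore at most
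\[
\sum_{\lambda:\,\phi(\lambda)\ne0}\|\Pi_\lambda(g-g_{\rm av})\Pi_\lambda\|_{\rm HS}^2
\le C'N\sum_\eta N^{-2}\|g_\eta\|^2\le C'nN.\qedhere
\]
\end{proof}

\subsection{Quantum graphs}

Turn $G$ into a periodic metric graph. Put on each edge an operator $-d^2/ds^2+q_e$, with $q_e$ real and bounded. At each vertex $x$, require that $u$ be continuous and that its outgoing derivatives sum to $\alpha_xu(x)$, with $\alpha_x$ real. All data are periodic.

On an edge oriented from $x$ to $y$, consider the solutions at energy $\lambda$ with Cauchy data $(1,0)$ and $(0,1)$ at $x$, and let $C_{x,y}(\lambda)$ and $S_{x,y}(\lambda)$ be their values at $y$. Away from the zeros of the $S_{x,y}$, restriction to the vertices identifies the solutions at energy $\lambda$ with the kernel of the operator \eqref{eq:H} given by
\[
a_{x,y}=\frac1{S_{x,y}(\lambda)},\qquad U_x=\alpha_x+\sum_{y\sim x}\frac{C_{x,y}(\lambda)}{S_{x,y}(\lambda)}.
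\]
Denote this operator by $H_\lambda$. The Fermi curve at $\lambda$ is the zero set of $\det H_\lambda(\zb)$.

\begin{cor}
The Fermi curve of such a planar quantum graph is irreducible for all $\lambda$ outside a discrete subset of $\CC$.
\end{cor}

\begin{proof}
By \eqref{eq:leibniz}, $\det H_\lambda(\zb)$ is supported in $\Sc$, and its coefficients are meromorphic in $\lambda$. As $\lambda\to-\infty$, both $S_{x,y}$ and $C_{x,y}/S_{x,y}$ tend to $+\infty$. For some real $\lambda_*$, we thus have $a_{x,y}>0$ and $U_x\ge\sum_ya_{x,y}$, so the number $\lambda_0$ attached to $H_{\lambda_*}$ is non-negative. By Section~\ref{sec:low}, $\det H_{\lambda_*}(\zb)$ is irreducible with support $\Sc$. Homogenize as in Section~\ref{sec:end}. One of the $\Phi_i$ of Theorem~\ref{thm:ruppert} gives a meromorphic function of $\lambda$ which is non-zero at $\lambda_*$, and its zeros and poles form a discrete set.
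\end{proof}

\subsection{Proof of Theorem \ref{thm:Zd}}

Let $\Gamma=q_1\ZZ\oplus\dots\oplus q_d\ZZ$ and $n=q_1\cdots q_d$. Fix $\lambda$, and view $D=D(\cdot,\lambda)$ as an element of the group ring $\CC[\Gamma]$. Each term of the determinant assigns to every vertex of $\ZZ^d/\Gamma$ a step in $\{0,\pm e_1,\dots,\pm e_d\}$, and its exponent is the sum of the steps. Each exponent $\pm ne_i$ arises from exactly one term, which is non-zero. The Newton polytope of $D$ is thus $nO$, where $O$ is the convex hull of the $\pm e_i$.

Let $Q$ be an irreducible factor of $D$. A polytope whose two-dimensional faces are all triangles has only homothetic Minkowski summands \cite{Shephard}. Since $d\ge3$, this applies to $O$, and the Newton polytope of $Q$ is a translate of $\alpha nO$ with $0<\alpha\le1$. It remains to show that $\alpha=1$.

Fix distinct indices $i,j,k$. The part of $D$ supported on the face with vertices $ne_i,ne_j,ne_k$ is, up to sign, the characteristic polynomial of
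\[
(Bu)(x)=\sum_{l\in\{i,j,k\}}a_{x,x+e_l}\,u(x+e_l).
\]
Let $M$ be the lattice spanned by $e_i-e_k$ and $e_j-e_k$, and set $\Gamma_0=M\cap\Gamma$. The rows of $B$ indexed by a coset $y+M+\Gamma$ involve only the columns indexed by $y+e_k+M+\Gamma$. The number of cosets is
\[
n_{ijk}=\gcd(q_i,q_j,q_k)\prod_{l\notin\{i,j,k\}}q_l .
\]
Up to a monomial, the determinant is a product of $n_{ijk}$ blocks. Multiply functions on $M$ by $(-1)^{m_k}$, which only changes the signs of some variables. Each block then becomes the characteristic polynomial of a $\Gamma_0$-periodic operator on $M$ of the form
\[
g\longmapsto b_k(m)\,g(m)-b_i(m)\,g(m+e_i-e_k)-b_j(m)\,g(m+e_j-e_k),
\]
with $b_i,b_j,b_k>0$. This is an operator \eqref{eq:H} with non-negative weights on a square lattice.

It has a positive vector in its kernel. Indeed, the two steps generate the finite group $M/\Gamma_0$. By the Perron--Frobenius theorem, there are a positive periodic function $g_0$ and a number $s>0$ with
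\[
b_i(m)\,g_0(m+e_i-e_k)+b_j(m)\,g_0(m+e_j-e_k)=s\,b_k(m)\,g_0(m),
\]
and $f(m)=s^{m_k}g_0(m)$ lies in the kernel. Counting steps as above, the Newton polygon of the block is the triangle with vertices $0$, $n'(e_i-e_k)$, $n'(e_j-e_k)$, where $n'=n/n_{ijk}$. By Corollary~\ref{cor:signs} and Theorem~\ref{thm:criterion}, the block is irreducible in $\CC[\Gamma_0]$. Since $\Gamma/\Gamma_0$ embeds in the torsion-free group $\ZZ^d/M$, the lattice $\Gamma_0$ is a direct summand of $\Gamma$, and the block remains irreducible in $\CC[\Gamma]$.

The part of $Q$ supported on the corresponding face divides the product of the blocks. Up to a monomial, it is therefore a product of some of them. Comparing Newton triangles gives $\alpha n_{ijk}\in\ZZ$.

By assumption, a prime divides at most two of the $q_l$. If $\{i,j,k\}$ contains the indices of these periods, then this prime does not divide $n_{ijk}$. The integers $n_{ijk}$ thus have no common factor, so $\alpha$ is an integer, and $\alpha=1$. \qed

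\end{document}
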